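\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}

\title{Run Lengths in One-Dimensional Schelling Segregation\\ with Equal and Unequal Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Schelling's swap dynamics on a ring with window size $w$ and tolerance $1/2$. Brandt, Immorlica, Kamath and Kleinberg showed that the final runs have length $O(w^2)$ when the two types are equally likely. We determine the outcome for every fixed minority density $\rho\in(1/4,1/2]$. If $\rho<1/2$, a fraction $1-1/(4\rho)$ of the ring ends in minority runs of length $(4\rho(1-\rho))^{-w+o(w)}$, and the rest stays mixed, with minority density $(1-2\rho)^2$. Runs are superpolynomial as soon as $1/2-\rho\gg\sqrt{(\log w)/w}$. If $\rho=1/2$, the average run length is asymptotic to a constant times $w$, the tail is exponential from above and below, and the longest run on a ring of size $n$ has length $\Theta(w\log n)$.
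\end{abstract}

\section{Introduction}

Schelling's model~\cite{Sch} asks how much segregation mild preferences can produce. Individuals of types $x$ and $o$ occupy the $n$ nodes of a ring. An individual is unhappy when fewer than half of its $2w$ nearest neighbors share its type, and random pairs of unhappy individuals of opposite types exchange homes until no such pair is left. Segregation is measured by the lengths of the monochromatic runs at that point.

Brandt, Immorlica, Kamath and Kleinberg~\cite{BIKK} proved that, from a uniformly random start on a large ring, these runs have average length $O(w^2)$. Their proof needs the symmetry between the two types, which makes swapping resemble a local process in which single individuals change type. They asked for the limiting law of the run lengths, and whether runs stay polynomial when one type is a minority, of density $\rho<1/2$. It has since been shown that almost nobody moves if $\rho\le1/4$~\cite{BEL18}. To our knowledge, the range $1/4<\rho<1/2$ has remained open.

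We settle that range. Put $Q=(4\rho(1-\rho))^{-w}$. Theorem~\ref{thm:unequal} shows that the ring separates into two phases. A fraction $1-1/(4\rho)$ of it consists of minority runs of length $Q^{1+o(1)}$. The remainder is mixed, and its minority density has fallen to $(1-2\rho)^2$. The theorem allows $\rho$ to approach $1/2$, so polynomial segregation is destroyed by an imbalance of order $w^{-1/2+o(1)}$. Apart from the upper bound on the lengths, it holds for all $n\ge w^5Q$. This is optimal up to the factor $w^5$, because for $n=o(Q)$ there is, with high probability, no swap at all.

For $\rho=1/2$, Theorem~\ref{thm:equal} replaces the bound of~\cite{BIKK} with an asymptotic formula for the average, tail bounds from both sides, and the order of the longest run. It also establishes, for the swap dynamics itself, the limit law conjectured in~\cite{BIKK}. The order of magnitude $w$ is not new, and our limit law rests on a theorem of Holden and Sheffield~\cite{HS} about a different dynamics; see Section~\ref{sec:related}.

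\paragraph{Our techniques}
We construct the swap process from independent local randomness and two global clocks, one for each type. With equal populations, the clocks stay together. With unequal populations they do not. Rare seeds of the minority then grow into long runs, fed by minority individuals drawn uniformly from the rest of the ring. The rest becomes purer, until majority blocks able to stop the growth are as common as the seeds. This condition fixes the final density, and conservation of the population fixes the proportions of the two phases. The main difficulty is to exclude disturbances that travel a long way without leaving a monochromatic run behind. We do so by a deterministic counting argument.

\subsection{Related Work}\label{sec:related}

The first rigorous studies, starting with Young's~\cite{Young}, added noise to the dynamics. The noiseless process was first analyzed in~\cite{BIKK}. From that paper we take firewalls, the plan of growing them from biased ``incubators,'' and the use of cyclic shifts~\cite{DM}.

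Two later results improve on~\cite{BIKK} at $\rho=1/2$. Immorlica, Kleinberg, Lucier and Zadimoghaddam~\cite{IKLZ} report an unpublished $O(w)$ bound on the average run length. Holden and Sheffield~\cite{HS} treat the \emph{flip process}, in which unhappy individuals change type one at a time. They prove that its final configuration, rescaled by $w$, has a limit, and note that the limiting run length has at most an exponential tail. They extend their description of the early phase to swaps, but state the theorem on the final configuration only for flips. Their proof includes an argument that biased intervals shrink only a little, and our Proposition~\ref{prop:incubator} is a version of that idea.

Barmpalias, Elwes and Lewis-Pye studied other tolerances at $\rho=1/2$~\cite{BEL14}, and unequal populations under flips~\cite{BEL15} and under swaps~\cite{BEL18}. The last of these is the closest work to Theorem~\ref{thm:unequal}; at tolerance $1/2$ it covers exactly $\rho\le1/4$. Comparing the frequency of unhappy individuals with that of stable blocks is their method, as is following an ``infected'' region. Growth from rare seeds appears in~\cite{BEL14,IKLZ}. In our setting the relevant stable blocks are absent at the start and are created by the dynamics.

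\section{Preliminaries}

Each node of a ring of size $n>2w$ is independently labeled $o$ with probability $\rho\le1/2$, and $x$ otherwise. We identify $x$ with $+1$ and $o$ with $-1$. The \emph{window} of node $i$ is $N(i)=[i-w,i+w]$, and its \emph{bias} is the sum of the labels in $N(i)$. An individual is \emph{unhappy} if its label and its bias have opposite signs. In \emph{round} $k$, a uniformly random unhappy $x$ and an independent, uniformly random unhappy $o$ \emph{depart} from their nodes and exchange places, turning the configuration $\sigma_{k-1}$ into $\sigma_k$. This is the process of~\cite{BIKK} with idle steps omitted. It ends in a \emph{frozen} configuration $\sigma_K$, in which at least one type has no unhappy member. We write $R(i)$ for the length of the maximal run of $\sigma_K$ containing $i$.

The following potential argument is standard; see~\cite{BEL14}.

\begin{prop}\label{prop:frozen}
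$K\le nw/2$.
\end{prop}
\begin{proof}
The sum of $\sigma(i)\sigma(j)$ over pairs of distinct nodes at distance at most $w$ lies in $[-nw,nw]$. Perform a swap as two relabelings. Relabeling the unhappy $x$ raises the sum by at least $4$. The $2w$ neighbors of the chosen $o$ then still have nonnegative total, so the second relabeling does not lower the sum.
\end{proof}

A \emph{firewall} is a run of at least $w+1$ nodes. Its members are happy forever. We call a block of exactly $w+1$ $x$'s a \emph{wall}. Counting labels in a window gives the \emph{boundary rule}: an $x$ at a node $j$ immediately to the right of an $o$-firewall is happy only if $[j,j+w]$ is a wall.

\paragraph{Two clocks}
Give each node two Poisson processes of rate one, its \emph{$x$-alarms} and \emph{$o$-alarms}, all independent. Set $a_0=b_0=0$. If $\sigma_{k-1}$ is not frozen, let $a_k$ be the time of the first $x$-alarm after $a_{k-1}$ at an unhappy $x$ of $\sigma_{k-1}$. Let $b_k$ be the time of the first $o$-alarm after $b_{k-1}$ at an unhappy $o$ of $\sigma_{k-1}$. Swap these two individuals.

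The $x$-alarms in $(a_{k-1},a_k]$ and the $o$-alarms in $(b_{k-1},b_k]$ are \emph{read} in round $k$, and the two that cause the swap are \emph{effective}. By the strong Markov property, the unread alarms remain independent Poisson processes. The construction therefore gives the correct law.

\section{Analysis}

We first treat unequal populations. Section~\ref{sec:touched} shows that the state of the ring is essentially determined by the clock $b_k$, and Section~\ref{sec:unequal} finds where that clock stops. Section~\ref{sec:equal} treats equal populations.

\subsection{Bounding the disturbed region}\label{sec:touched}

In this subsection and the next, $w\to\infty$, and $\rho=\rho(w)$ and $n=n(w)$ satisfy
\begin{equation}\label{eq:regime}
\tfrac14\le\rho<\tfrac12,\qquad \frac{\mu^2w}{\log w}\to\infty,\qquad n\ge w^5Q,
\qquad\text{where }\mu=1-2\rho,\quad Q=(1-\mu^2)^{-w}.
\end{equation}
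Thus $w^{\omega(1)}\le Q\le(4/3)^w$. ``With high probability'' (w.h.p.) means with probability $1-o(1)$. A nonnegative random variable is \emph{negligible} if its mean is at most $nw^{-\omega(1)}$. It then remains negligible after multiplication by any fixed power of $w$, and is w.h.p.\ at most $nw^{-7}$.

\begin{definition}
The \emph{background} $\eta_s$ is obtained from $\sigma_0$ by labeling $x$ every node with an $o$-alarm in $(0,s]$. Let $W$ be the set of nodes with negative bias in $\sigma_0$. The set $T_k$ of \emph{touched} nodes consists of all nodes within distance $w$ of $W$, or of a node from which an $x$ departed in rounds $1,\dots,k$.
\end{definition}

The labels of $\eta_s$ are independent, with $o$-density $\rho_s=\rho e^{-s}$. Define $s_*\in[0,\log w]$ by $\rho_{s_*}=\mu^2$, and put $S=s_*+1$. A given block of $w+1$ nodes is a wall of $\eta_{s_*+t}$ with probability $\pi(t)=(1-\mu^2e^{-t})^{w+1}$. For $0<\delta<1$,
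\begin{equation}\label{eq:walls}
\tfrac34Q^{-e^{-\delta}}\le\pi(\delta)\le Q^{-1+2\delta},\qquad
\pi(-\delta)\le Q^{-e^{\delta}}\ \ (\text{if }\delta\le s_*),\qquad \pi(1)=w^{-\omega(1)}.
\end{equation}
The first and third bounds are Bernoulli's inequality. The second holds because, for $t\ge0$, the derivative of $\log(1-\mu^2e^{-t})$ is at most $2\mu^2\le-2\log(1-\mu^2)$.

\begin{lem}\label{lem:basic}
We have $\E|W|\le n/Q$, and for every $k$:
\begin{enumerate}
\item[(i)] every wall of $\sigma_k$ is a wall of $\eta_s$ for all $s\ge b_k$;
\item[(ii)] outside $T_k$, biases are positive and $\sigma_k=\eta_{b_k}$;
\item[(iii)] $T_k$ is a union of at most $|W|$ arcs. At most $2w|W|$ unhappy $x$'s would enlarge it by departing, each by at most $2w$ nodes.
\end{enumerate}
\end{lem}
\begin{proof}
By Chernoff's bound, a node lies in $W$ with probability at most $(2\sqrt{\rho(1-\rho)})^{2w+1}\le1/Q$. An $o$ departs only at an $o$-alarm, which gives (i). An untouched node starts with positive bias, and no $x$ has left its window. So an $x$ there has never moved, and an $o$ there leaves at its first $o$-alarm. This is (ii). In particular $x$'s depart only from touched nodes, so no new arc is created. A departure enlarges an arc only if it occurs among the $w$ nodes at one of its ends.
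\end{proof}

Call round $k$ \emph{quiet} if $\sigma_{k-1}$ has fewer than $n/\sqrt Q$ unhappy $x$'s. Let $k(t)$ be the largest $k\le K$ with $a_k\le t$, and put $A_0=w(w+1)$.

\begin{lem}\label{lem:growth}
The number of nodes first touched in non-quiet rounds is negligible. So is $|T_{k(A_0)}|$.
\end{lem}
\begin{proof}
If $\sigma_{k-1}$ has $U$ unhappy $x$'s, round $k$ enlarges the touched set with conditional probability at most $2w|W|/U$. By Proposition~\ref{prop:frozen}, the first quantity has mean at most
\[
\frac{nw}2\cdot2w\cdot\frac{2w\,\E|W|}{n/\sqrt Q}\le\frac{2w^3n}{\sqrt Q}.
\]
The increment $a_k-a_{k-1}$ is exponential with rate $U$ and independent of the chosen $x$. So the conditional probability that round $k$ enlarges the set and has $a_k\le A_0$ is at most $2w|W|$ times the conditional mean of $\min(a_k,A_0)-\min(a_{k-1},A_0)$. Summing over $k$ gives $\E|T_{k(A_0)}|\le(2w+1+4w^2A_0)\,n/Q$.
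\end{proof}

\paragraph{The Passage of a Front}
The next proposition is the heart of the argument. It says that a disturbance which travels far leaves a firewall behind it.

\begin{prop}\label{prop:fill}
There is a negligible $X$ such that, for every $k\le K$ with $b_k\le S$, all but $X$ nodes of $T_k$ belong to $o$-firewalls of $\sigma_k$.
\end{prop}
\begin{proof}
Put $g=\mu w/100$ and $\theta=\mu/1000$. Round $l$ belongs to \emph{epoch} $\lceil b_l/\theta\rceil$. For large $w$, rounds $1,\dots,k$ occupy at most $\lceil S/\theta\rceil\le w$ epochs. If an epoch contains a quiet round $l\le k$, take the last such $l$ and call $\sigma_{l-1}$ the \emph{snapshot} of the epoch.

Call node $j$ \emph{regular} if both of the following hold.
\begin{itemize}
\item For every $s\le S$ and every block $I\subseteq N(j)$, the number of $x$'s of $\eta_s$ in $I$ is within $g$ of $(1-\rho_s)|I|$.
\item For every $e\le\lceil S/\theta\rceil$, at most $g$ nodes of $N(j)$ have an $o$-alarm in $((e-1)\theta,e\theta]$.
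\end{itemize}
The counts in the second condition have mean at most $3w\theta=0.3g$. Those in the first are monotone in $s$, and their means change by at most $0.3g$ between consecutive multiples of $\theta$. Regularity thus follows if $\mathrm{poly}(w)$ binomial variables are each within $0.7g$ of their means. By Hoeffding's inequality, it fails with probability at most $\mathrm{poly}(w)e^{-\Omega(\mu^2w)}=w^{-\omega(1)}$.

Call a node \emph{exceptional} if it is irregular, lies in $T_0$, lies in a wall of $\eta_S$, is first touched in a non-quiet round, or holds an unhappy $x$ in a snapshot. The first four classes are negligible and do not depend on $k$. The last has at most $wn/\sqrt Q$ members. It therefore suffices to consider $i\in T_k$ with no exceptional node within distance $w^3$, and to show that $i$ lies in an $o$-firewall.

\emph{Step 1: the front makes a long advance within one epoch.}
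By reflection, assume that $i$ is first touched by the departure of an $x$ on its left. Up to and including that round, call $z\in[i-w^3,i-1]$ a \emph{record} if an $x$ departs from $z$ when no $x$ has yet departed from $[z,i]$. Records appear from left to right. A record $z$ was touched by an earlier departure. That departure was in $[z-w,z-1]$, since one to the right of $i$ would have touched $i$ as well. So consecutive records are at most $w$ apart, and the first is within $w$ of $i-w^3$.

Discard the last record. For each remaining record $z$ we have $z+w<i$, and $[z+w,i]$ is untouched before the round of $z$. That round touches $z+w$, so it is quiet. These records span at least $w^3-3w$ nodes and fall into at most $w$ epochs. Hence some epoch contains records $r$ and $r'\ge r+20w$. Its snapshot comes after the rounds of all records in $[r,r')$.

\emph{Step 2: counting departures.}
Just before the round of $r$, the configuration on $Y=[r+w,i]$ agrees with a background $\eta=\eta_s$. Put $\nu=1-\rho_s$ and
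\[
h=(\nu-\tfrac12)(2w+1)\ge\mu w=100g.
\]
At any moment from then until the snapshot, let $F$ be the set of nodes of $Y$ that are labeled $x$ in $\eta$ and from which an $x$ has since departed. In a window $N(j)\subseteq Y$, the current $x$'s are the $x$'s of $\eta$ outside $F$, together with at most $g$ arrivals. By regularity,
\begin{equation}\label{eq:threshold}
\begin{aligned}
j\text{ has negative bias}&\ \Longrightarrow\ |F\cap N(j)|>h-2g,\\
j\text{ has positive bias}&\ \Longrightarrow\ |F\cap N(j)|<h+2g.
\end{aligned}
\end{equation}
The set $F$ only grows. Let $f(I)=|F\cap I|$ at the snapshot.

Choose a record $z_1\in[r+5w,r+6w]$. Let $z_3$ be the first record with $z_3\ge z_1+w$, and let $z_2$ be the record preceding $z_3$ (possibly $z_1$). All windows used below lie in $Y$. Put $P_j=[z_j-w,z_j-1]$. Just before the round of $z_j$, its bias is negative and $F$ misses $[z_j,z_j+w]$. So $f(P_j)>h-2g$. The blocks $P_1$ and $P_3$ are disjoint, $P_1\cup P_2\subseteq N(z_1)$, and $P_2\cup P_3\subseteq N(z_2)$. Therefore
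\[
f(N(z_1))+f(N(z_2))\ge f(P_1)+f(P_2)+f(P_3),
\]
and some $y\in\{z_1,z_2\}$ has $f(N(y))\ge\frac32h-3g$.

\emph{Step 3: $y$ lies in a firewall.}
In the snapshot, $y$ has negative bias by~\eqref{eq:threshold}. It is not exceptional, so it holds an $o$. Suppose its maximal run $B$ has at most $w$ nodes, and let $u<u'$ be the two nodes bordering $B$. They hold happy $x$'s, so $f(N(u))$ and $f(N(u'))$ are less than $h+2g$. Since $N(y)\subseteq N(u)\cup N(u')$ and $B\subseteq N(u)\cap N(u')$,
\[
f(B)\le f(N(u))+f(N(u'))-f(N(y))\le\tfrac12h+7g.
\]
On the other hand, the block $N(y)\setminus N(u)$ has $y-u$ nodes, of which at least $\frac12h-5g$ are in $F$. These are $x$'s of $\eta$, so regularity gives $\nu(y-u)\ge\frac12h-6g$. Likewise $\nu(u'-y)\ge\frac12h-6g$. Every $x$ of $\eta$ in $B$ has departed, so
\[
f(B)\ge\nu(u'-u-1)-g\ge h-13g-1.
\]
The two bounds are incompatible, because $h\ge100g$ and $g\to\infty$. Thus $B$ is an $o$-firewall.

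If $B$ ended before reaching $i$, the boundary rule would produce an unhappy $x$ or the start of a wall in $[y,i]$. Either is an exceptional node. So $i\in B$.
\end{proof}

Conservation of the population now determines the size of the touched set. Define
\[
\phi(s)=1-\frac{1-\rho}{1-\rho_s}.
\]
Then $\phi(0)=0$, $\phi(s_*)=1-\frac1{4\rho}$, $\phi\le\frac12$, and $\frac12\rho_s\le\phi'(s)\le1$.

\begin{prop}\label{prop:mass}
W.h.p., the following hold for all $k\le K$ with $b_k\le S$. First, $\bigl||T_k|/n-\phi(b_k)\bigr|\le w^{-6}$. Second, $\sigma_k$ has an unhappy $o$, and $b_{k+1}\le b_k+w^{-3}$ if $k<K$.
\end{prop}
\begin{proof}
Let $\Delta$ be the largest deviation of the number of $o$'s of $\eta_s$ in $V$ from $\rho_s|V|$, over all $s\ge0$ and all unions $V$ of at most $|W|+1$ arcs. Cut the ring into pieces of length between $\sqrt Q$ and $3\sqrt Q$. By the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{DKW}, the deviation on one piece, maximized over $s$, has mean $O(Q^{1/4})$. Each $V$ consists of whole pieces and at most $2|W|+2$ fragments. So $\E\Delta=O(nQ^{-1/4})$, and w.h.p.\ $\Delta+X\le nw^{-7}$.

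The number of $x$'s is the same in $\sigma_0$ and $\sigma_k$. By Lemma~\ref{lem:basic} and Proposition~\ref{prop:fill},
\[
(1-\rho)n=(1-\rho_{b_k})(n-|T_k|)+O(\Delta+X).
\]
This gives the first claim, and shows that at least $n/3$ nodes are untouched. Also $\rho_{b_k}-\rho_{b_k+w^{-3}}\ge\frac12\rho_Sw^{-3}\ge w^{-4}$. So at least $nw^{-4}/3-2\Delta>0$ untouched $o$'s have an $o$-alarm in $(b_k,b_k+w^{-3}]$. They are unhappy, which gives the second claim.
\end{proof}

\subsection{Bounding run length for unequal populations}\label{sec:unequal}

\paragraph{The Growth of a Seed}
We show that the process cannot freeze while walls are much rarer than $1/Q$.

\begin{definition}
Node $z$ is a \emph{seed} if, for each $0\le j\le w$, relabeling $z,\dots,z+j-1$ as $o$ in $\sigma_0$ leaves $z+j$ with negative bias.
\end{definition}

This property depends only on the initial labels in $[z-w,z+2w]$.

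\begin{lem}\label{lem:seed}
A node is a seed with probability at least $1/(12w^2Q)$.
\end{lem}
\begin{proof}
Take $z=0$, and let $D_j$ be the bias in the definition. For $0\le j<w$,
\[
D_{j+1}-D_j=\sigma_0(j+w+1)-\sigma_0(j)-\sigma_0(j-w)-1.
\]
Consider the event that $\sigma_0(w)=o$ and the labels in $[-w,w-1]$ sum to zero. Its probability is $\rho\binom{2w}{w}(\rho(1-\rho))^w\ge1/(12wQ)$. On this event $D_0=-1$ and the increments have nonpositive total. So some cyclic shift of the increments has all partial sums nonpositive: start just after the largest partial sum. Both the event and the law of $\sigma_0$ are invariant under cyclic shifts of the $w$ disjoint triples $(\sigma_0(j-w),\sigma_0(j),\sigma_0(j+w+1))$. Given the event, $0$ is therefore a seed with probability at least $1/w$.
\end{proof}

Put $\ell=\lceil w^4Q\rceil$ and $A=(\ell+1)w$.

\begin{prop}\label{prop:lower}
For fixed $\delta\in(0,1)$, w.h.p.\ $b_{k(A)}\ge s_*-\delta$.
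\end{prop}
\begin{proof}
We may assume $s_*>\delta$. First, w.h.p.\ $b_{k(A_0)}\le w^{-2}$. Otherwise Proposition~\ref{prop:mass}, applied at the first round with $b_k>w^{-2}$, gives $|T_{k(A_0)}|=\Omega(nw^{-2})$, contrary to Lemma~\ref{lem:growth}.

Call node $i$ \emph{exposed} if:
\begin{enumerate}
\item there is a seed $z\in[i-\ell,i-w]$ with no $o$-alarm in $[z-w,z+2w]$ up to time $w^{-2}$;
\item each node of $[i-\ell,i]$ has an $x$-alarm in $(jw,(j+1)w]$ for every $0\le j\le\ell$;
\item no wall of $\eta_{s_*-\delta}$ starts in $[i-\ell,i]$.
\end{enumerate}
There are $\Omega(\ell/w)$ independent candidates for $z$, so by Lemma~\ref{lem:seed} the first condition fails with probability $e^{-\Omega(w)}$. The second fails with probability at most $(\ell+1)^2e^{-w}=o(1)$, because $Q\le(4/3)^w$. The third fails with probability at most $(\ell+1)Q^{-e^\delta}=o(1)$. Thus w.h.p.\ all but $o(n)$ nodes are exposed.

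Suppose $b_{k(A)}<s_*-\delta$, and let $i$ be exposed, with seed $z$. We show by induction on $j\le i-z+1$ that $z,\dots,z+j-1$ are labeled $o$ in $\sigma_{k(jw)}$. For the step, consider the configurations from $\sigma_{k(jw)}$ to $\sigma_{k((j+1)w)}$. During this period no $o$ leaves $[z,z+j]$, and an $x$ at $z+j$ is unhappy. For $j\le w$, this follows from the seed property, since no $o$ has yet left $[z-w,z+2w]$. For $j>w$, it follows from the boundary rule and the third condition.

If $z+j$ held an $x$ throughout the period, the last of these configurations would not be frozen, by Proposition~\ref{prop:mass}. The $x$-alarm of $z+j$ in $(jw,(j+1)w]$ would then be read, and would be effective by round $k((j+1)w)$. This contradiction completes the induction.

So every exposed node is labeled $o$ in $\sigma_{k(A)}$. This is impossible, as w.h.p.\ there are only $(\rho+o(1))n$ individuals of type $o$.
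\end{proof}

\paragraph{The Arrest of the Fronts}
Conversely, the process cannot continue once walls are much more common than $1/Q$.

\begin{prop}\label{prop:upper}
For fixed $\delta\in(0,1/4)$, w.h.p.\ $b_K<s_*+3\delta$.
\end{prop}
\begin{proof}
Otherwise, let $k_1$ and $k_2$ be the first rounds in which $b_k$ reaches $s_*+\delta$ and $s_*+3\delta$. By Proposition~\ref{prop:mass}, $b_{k_1}+\delta\le b_{k_2}\le S$ and
\[
|T_{k_2}\setminus T_{k_1}|\ge n\bigl(\tfrac12\delta\rho_S-2w^{-6}\bigr)\ge n/w.
\]
Fix $\gamma\in(e^{-\delta},1)$ and let $L=\lceil Q^\gamma\rceil$. Suppose node $j$ is at distance more than $L$ from $T_{k_1}$, and each of $[j-L,j-1]$ and $[j+1,j+L]$ contains a wall of $\eta_{s_*+\delta}$. These walls are untouched, so they are firewalls of $\sigma_{k_1}$. No $x$ ever departs from between them, because the first to do so would need an earlier departure within distance $w$. Hence $j$ is never touched.

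At most $2L|W|$ nodes outside $T_{k_1}$ are within distance $L$ of it, and this is negligible. By~\eqref{eq:walls}, a node lacks one of its two walls with probability at most $2\exp(-\lfloor L/(w+1)\rfloor\pi(\delta))=w^{-\omega(1)}$. So $|T_{k_2}\setminus T_{k_1}|$ is bounded by a negligible quantity, which w.h.p.\ contradicts the display.
\end{proof}

For the upper bound on run lengths we also need the $x$'s to be spread around the ring. The next lemma is proved in Appendix~\ref{app:spread}.

\begin{lem}\label{lem:spread}
Let $D=60w^2A$. If $n(w)$ grows fast enough, then w.h.p.\ all but $o(n)$ of the $n$ blocks of length $wD$ have at least a third of their nodes labeled $x$ in $\sigma_{k(A)}$.
\end{lem}

\begin{theorem}\label{thm:unequal}
Let $\rho=\rho(w)\in[\frac14,\frac12)$ satisfy $(1-2\rho)^2w/\log w\to\infty$. Put $Q=(4\rho(1-\rho))^{-w}$, and let $n\ge w^5Q$. With probability $1-o(1)$ as $w\to\infty$, the frozen configuration has the following properties.
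\begin{enumerate}
\item[(a)] The $o$-firewalls cover $\bigl(1-\frac1{4\rho}+o(1)\bigr)n$ nodes. All but $o(n)$ of these nodes have $R(i)\ge Q^{1-o(1)}$.
\item[(b)] Among the remaining nodes, the fraction labeled $o$ is $(1+o(1))(1-2\rho)^2$. For any given $\lambda(w)\to\infty$, all but $o(n)$ of the remaining nodes have $R(i)\le\lambda/(1-2\rho)^2$.
\item[(c)] If $n(w)$ grows fast enough, only $o(n)$ nodes have $R(i)>w^9Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:lower} and~\ref{prop:upper}, both $b_{k(A)}$ and $b_K$ are $s_*+o(1)$. Nodes in $o$-firewalls have negative bias, so they are touched. Propositions~\ref{prop:fill} and~\ref{prop:mass} now give the count in (a).

The frozen configuration has an unhappy $o$, so it has no unhappy $x$. By the boundary rule, each maximal $o$-firewall is followed by a wall. For fixed small $\delta>0$, this is w.h.p.\ a wall of $\eta_{s_*+\delta}$, and the expected number of those is at most $nQ^{-1+2\delta}$. So maximal $o$-firewalls shorter than $Q^{1-3\delta}$ cover $o(n)$ nodes. This proves (a).

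Up to $X$ exceptions, the remaining nodes are the untouched ones. Their $o$-density is $\rho_{b_K}+O((\Delta+X)/n)=(1+o(1))\mu^2$. For their run lengths we may assume $\lambda\le w$, so that $\lambda/\mu^2\le w^2$. At most $4w^2|W|$ untouched nodes are within distance $2w^2$ of $T_K$. Any other untouched node with $R(i)>\lambda/\mu^2$ lies in a run of $\eta_{b_K}$ longer than $\lambda/\mu^2$. That run is an $x$-run of $\eta_S$ or an $o$-run of $\eta_0$. A given node lies in such a run with probability $e^{-\Omega(\lambda)}$, which proves (b).

A node labeled $x$ in $\sigma_{k(A)}$ and $o$ in $\sigma_K$ lies in $T_K$, but not in an $o$-firewall of $\sigma_{k(A)}$. There are at most $|T_K|-|T_{k(A)}|+X=o(n)$ such nodes. By Lemma~\ref{lem:spread} and double counting, only $o(n)$ blocks of length $wD$ are entirely $o$ in $\sigma_K$. So $o$-runs longer than $2wD=O(w^8Q)$ cover $o(n)$ nodes. Together with (b), this proves (c).
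\end{proof}

If $n=o(Q)$, then w.h.p.\ $W$ is empty and $\sigma_0$ is already frozen. So the hypothesis on $n$ is sharp up to the factor $w^5$.

\subsection{Bounding run length for equal populations}\label{sec:equal}

From now on $\rho=1/2$. Let $m_k=\min(a_k,b_k)$. Let $\xi_t$ be the flip process started from $\sigma_0$: it executes all alarms in order of time, and an alarm reverses the label of its node if it finds an unhappy individual of its own type there.

The next lemma takes the place of the differential equation argument in~\cite{BIKK}. It is proved in Appendix~\ref{app:sync}.

\begin{lem}\label{lem:sync}
Fix $w$, $H>0$ and $\eps\in(0,1)$. With probability tending to $1$ as $n\to\infty$, there is a first round $k^*$ with $m_{k^*}\ge H$, every $k<k^*$ satisfies $\max(a_{k+1},b_{k+1})\le m_k+\eps$, and $\sigma_{k^*}$ differs from $\xi_H$ on at most $4\eps n$ nodes.
\end{lem}

\paragraph{The Retreat of an Incubator}
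The incubators of~\cite{BIKK} must hold both endpoints, which costs a factor of $1/w$ in their probability estimate. We let the endpoints retreat slowly. Let $w_0$ be a large constant. For $w\ge w_0$, let $\mathcal S$ be the event in Lemma~\ref{lem:sync} with $H=3\log w$ and $\eps=1/w$. For $w<w_0$, let $\mathcal S$ be the certain event.

\begin{prop}\label{prop:incubator}
There is an absolute constant $c_1\in(0,1)$ with the following property. Let $L\ge4$, and let $B_0,\dots,B_{L+1}$ be consecutive disjoint blocks of length $w$. There is an event of probability at least $c_1^L$, determined by the initial labels and alarms in these blocks, which together with $\mathcal S$ implies that the \emph{core} $B_2\cup\dots\cup B_{L-1}$ becomes an $x$-firewall.
\end{prop}
\begin{proof}
For $w<w_0$, require all the initial labels to be $x$. Assume $w\ge w_0$. Following~\cite{BIKK}, call a block \emph{promoting} if its sum is at least $5\sqrt w$ and all its prefix and suffix sums exceed $-2\sqrt w$. It is proved there that this has probability at least an absolute constant $c_0>0$. Require all $L+2$ blocks to be promoting, and condition on their labels. Each node of $I=B_1\cup\dots\cup B_L$ then has initial bias above $\sqrt w$.

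Give node $j$ the \emph{deadline} $e_j=(H/w)\operatorname{dist}(j,I^c)$, and let $I_t=\{j:e_j>t\}$. On the core, $e_j\ge H+\eps$. Put $\zeta_t(j)=+1$ if both of the following hold, and $\zeta_t(j)=-1$ otherwise:
\begin{itemize}
\item $j$ starts as $x$, or has an $o$-alarm by time $\min(t,e_j)$;
\item $j$ has no $x$-alarm in $(e_j,t+\eps]$.
\end{itemize}
Our event further requires that every core node have an $o$-alarm by time $H$, and that
\begin{equation}\label{eq:safe}
\sum_{j\in N(i)}\zeta_t(j)>0\qquad\text{for all }t\le H\text{ and }i\in I_t.
\end{equation}

\emph{The event suffices.}
We show by induction on $k<k^*$ that all nodes of $I_{m_k}$ have positive bias in $\sigma_k$. Consider an alarm at $j$, with time at most $e_j$, that is read in a round $l\le k$. Its time exceeds $m_{l-1}$, so $j$ has positive bias in $\sigma_{l-1}$. Thus such an $x$-alarm is not effective, and such an $o$-alarm finds or creates an $x$. By round $k$, all alarms up to time $m_k$ have been read, and none after $m_k+\eps$. Hence $\sigma_k\ge\zeta_{m_k}$, and~\eqref{eq:safe} completes the induction. The same reasoning at round $k^*$ shows that the whole core is then labeled $x$.

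\emph{The event is likely enough.}
With $v=\min(t,e_j)$, a direct computation gives
\[
\E\zeta_t(j)\ge\sigma_0(j)e^{-t}+\bigl(2e^{v-t}-e^{-t}-1\bigr)-2\eps.
\]
The term in parentheses equals $1-e^{-t}$ on $I_t$, and is always at least $-(1-e^{-t})$. Put $s=\min(t,1)/2$. If $e_j\ge t-s$, the term exceeds this lower bound by at least $2(e^{-s}-e^{-2s})\ge s/2$.

For $i\in I_t$, the window $N(i)$ contains $w+1$ consecutive nodes of $I_t$. It also contains at least $\lfloor ws/H\rfloor$ further nodes within distance $ws/H$ of those, and these have $e_j\ge t-s$. So the sum in~\eqref{eq:safe} has mean at least
\[
\sqrt w\,e^{-t}+\tfrac s2\lfloor ws/H\rfloor-6.
\]
Its terms are independent. If $t\le w^{-1/8}$, the mean is at least $\sqrt w/2$. The variance is then $O(w^{7/8})$, since $\zeta_t(j)=\sigma_0(j)$ unless $j$ has an alarm by time $t+\eps$. If $t>w^{-1/8}$, the mean is $\Omega(w^{3/4}/\log w)$. In both cases, Bernstein's inequality shows that the sum is at least $\sqrt w/4$ except with probability $e^{-\Omega(w^{1/8})}$.

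Apply this to all multiples $t$ of $1/w$ and all $i\in I_t$ in $B_1\cup B_2\cup B_{L-1}\cup B_L$. Between consecutive multiples, the sum changes by at most twice the number of alarms in $N(i)$ during a period of length $2/w$. That number is Poisson with bounded mean, so it exceeds $w^{1/4}$ with probability $w^{-\omega(1)}$. Hence~\eqref{eq:safe} holds on these four blocks with probability $1-o(1)$ as $w\to\infty$. For other $i$ it is automatic, because $N(i)$ lies in the core, where $\zeta_t\ge\sigma_0$.

Each core node has its $o$-alarm with probability $1-w^{-3}$. So all requirements on the alarms in the four outermost blocks at each end hold with probability at least $1/2$. The requirements on the other nodes are independent of these. The event has probability at least $\frac12c_0^{L+2}(1-w^{-3})^{Lw}\ge c_1^L$.
\end{proof}

For the limit law we use the following result~\cite[Theorem 1.2]{HS}. Run the flip process on $\mathbb Z$, and rescale by $1/w$ the sets of nodes whose limiting labels are $x$ and $o$. As $w\to\infty$, this pair converges in law, for the Hausdorff distance on compact sets. The limit is a pair of closed sets that cover $\mathbb R$ and have disjoint interiors, each a union of closed intervals of length greater than $1$. (The parameter $w$ of~\cite{HS} is our $w+1$, which does not affect the limit.)

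\begin{theorem}\label{thm:equal}
Let $\rho=1/2$, and let $G(\lambda)$ be the fraction of nodes with $R(i)>\lambda w$.
\begin{enumerate}
\item[(a)] There are absolute constants $c,C>0$ such that for every $w$, with probability tending to $1$ as $n\to\infty$,
\[
G(\lambda)\le Ce^{-c\lambda}\ \text{ for all }\lambda>0,\qquad
G(\lambda)\ge e^{-C\lambda}\ \text{ for all }1\le\lambda\le c\log n.
\]
In particular, the longest run has length $\Theta(w\log n)$.
\item[(b)] There is a random variable $R_\infty>1$ such that, if $w\to\infty$ and $n(w)$ grows fast enough, the empirical law of $R(i)/w$ and each of its moments converge in probability to those of $R_\infty$. In particular, the average of $R(i)$ is $(\E R_\infty+o(1))w$, with $\E R_\infty<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Cut the ring into $m$ segments with lengths in $[12w,24w)$. Call a segment \emph{good} if the event of Proposition~\ref{prop:incubator} with $L=4$ holds on its first $6w$ nodes, and the same event with the types exchanged holds on the next $6w$. Segments are bad independently, each with probability at most $\alpha^3$, where $\alpha=(1-c_1^8)^{1/3}$.

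Let $V_r$ count the strings of $r$ consecutive bad segments. Then $\E V_r\le m\alpha^{3r}$ and $\operatorname{Var}V_r\le2r\,\E V_r$. By Chebyshev's inequality, $\Pr(V_r>2m\alpha^r)\le2r\alpha^r/m$. So with probability $1-O(1/m)$ we have $V_r\le2m\alpha^r$ for all $r$.

On $\mathcal S$, a good segment contains both labels in $\sigma_K$. A run of length $l\ge48(r+1)w$ contains at least $l/(24w)-2$ whole segments, all bad. It therefore contains at least $l/(48w)$ of the strings. Hence $G(48(r+1))\le48wV_r/n\le8\alpha^r$, which is the upper bound.

For the lower bound, put $L=\lceil\lambda\rceil+3$ and apply Proposition~\ref{prop:incubator} to $\lfloor n/((L+2)w)\rfloor$ disjoint stretches. If $c$ is small and $n$ is large, then $c_1^L\ge n^{-1/2}$. By Chernoff's bound, with probability tending to $1$, a fraction at least $c_1^L/2$ of the stretches succeed, simultaneously for all these $L$. Their cores give $G(\lambda)\ge c_1^L/12$.

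(b) Fix $w$ and consider the flip process on $\mathbb Z$. Almost surely there are initial firewalls on both sides of any node. Between them the process stops, by the potential argument of Proposition~\ref{prop:frozen}, and everyone is then happy. By the boundary rule for both types, each maximal firewall is followed by another. So every node eventually lies in a firewall. Let $R_w$ be the final run length at the origin.

Given $r$, choose $H$ so that, with probability close to $1$, all of $[-r,r]$ lies in firewalls of $\xi_H$. This event, and the value of $\min(R_w,r)$ on it, can be read from the labels in $[-r-w,r+w]$. On the ring, the frequency of each such pattern in $\xi_H$ converges to its probability on $\mathbb Z$, by the law of large numbers in Appendix~\ref{app:sync}. By Lemma~\ref{lem:sync} with $\eps$ small, $\sigma_{k^*}$ has nearly the same frequencies. Firewalls are permanent in both processes. So, as $n\to\infty$, the empirical law of $R(i)$ converges in probability to the law of $R_w$.

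The limit in~\cite{HS} is translation invariant and has countably many boundary points. So almost surely the origin is not one of them. At such a pair of sets, the length of the interval around the origin is a continuous function of the pair. Hence $R_w/w$ converges in law to this length, which we call $R_\infty$. The upper bound in (a) is uniform in $w$, so all moments are finite and converge in both limits. A diagonal choice of $n(w)$ finishes the proof.
\end{proof}

\section{Open Questions}

Our theorems leave out the window $0<1/2-\rho=O(\sqrt{(\log w)/w})$. We expect runs of length $\Theta(w)$ whenever $1/2-\rho=O(w^{-1/2})$. There the two clocks are neither synchronized nor widely separated, and neither of our arguments applies.

Theorem~\ref{thm:equal} and part (c) of Theorem~\ref{thm:unequal} need a very large ring, as does the theorem of~\cite{BIKK}. It would be interesting to know whether the linear bound at $\rho=1/2$ holds for every $n$.

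Finally, one can ask whether the two-phase outcome persists for tolerances below $1/2$, and on two-dimensional grids, where a front can pass around an obstacle.

\appendix
\section{Deferred Proofs}

Both proofs use a standard bound on the speed of influence. Given an order in which alarms are executed, a \emph{chain} is a sequence of alarms, each executed earlier than its predecessor and within distance $w$ of it. Suppose the executed alarms form independent Poisson processes, identically distributed over the nodes, with mean total $J$ in each window. Then the expected number of chains of $m$ alarms starting in a given window is at most $J^m/m!$.

\subsection{Proof of Lemma~\ref{lem:spread}}\label{app:spread}

A strictly increasing curve from the origin in $[0,A]^2$ prescribes an order of execution. An $x$-alarm is executed when the first coordinate reaches its time, and an $o$-alarm when the second does. Up to round $k(A)$, the swap process is the process prescribed by the polygon through the points $(a_k,b_k)$, with the two alarms at a vertex executed together. This polygon lies in $[0,A]^2$ w.h.p., since $b_K\le S\le A$.

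Divide $[0,A]^2$ into closed squares of side $\eps$, chosen independently of $n$ so that $D^2A\eps=o(1)$. A \emph{staircase} $\Gamma$ is a sequence of squares starting at the origin, each the right or upper neighbor of the one before. Its area is at most $2A\eps$. The polygon lies in some staircase and ends in its last square. The number of staircases does not depend on $n$.

For each $\Gamma$, fix a strictly increasing curve in $\Gamma$ from the origin to the last square. Let $Y_i^\Gamma$ be the label of $i$ obtained by executing, along this curve, only the alarms within distance $D$ of $i$. Call $i$ \emph{clear} for $\Gamma$ if the alarms within distance $D$ of $i$ satisfy three conditions:
\begin{enumerate}
\item no $x$-alarm and $o$-alarm have times forming a point of $\Gamma$;
\item no alarm has its time in the corresponding projection of the last square;
\item along the fixed curve, no chain starting in $N(i)$ reaches distance more than $D-w$ from $i$.
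\end{enumerate}
Under the first two conditions, all such curves in $\Gamma$ execute the same alarms near $i$, in the same order. Under the third, more distant alarms cannot affect $i$. So if $\Gamma$ is the staircase of the polygon and $i$ is clear, then $\sigma_{k(A)}(i)=Y_i^\Gamma$.

The first two conditions fail with probability $O(D^2A\eps)=o(1)$. A chain violating the third has at least $m=50wA$ alarms. This has probability at most $(6wA)^m/m!\le(6e/50)^m=o(1)$.

For fixed $\Gamma$, the variables $Y_i^\Gamma$ are stationary, and each depends only on data within distance $D+w$. Let $y_\Gamma=\Pr(Y_i^\Gamma=x)$. The $x$-density of $Y^\Gamma$ on a block of length $wD$ has variance $O(1/w)$. So it is within $1/20$ of $y_\Gamma$ with probability $1-o(1)$.

All these events have ranges of dependence that do not grow with $n$. For $n$ large enough, the law of large numbers therefore gives the following w.h.p., for all $\Gamma$ at once. Only $o(n)$ nodes are unclear; the overall $x$-density of $Y^\Gamma$ is $y_\Gamma+o(1)$; and only $o(n)$ blocks have density more than $1/20$ away from $y_\Gamma$.

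For the staircase of the polygon, conservation forces $y_\Gamma=1-\rho+o(1)\ge\frac12-o(1)$. Unclear nodes make up more than $1/20$ of only $o(n)$ blocks. So all but $o(n)$ blocks have $x$-density at least $\frac25-o(1)>\frac13$ in $\sigma_{k(A)}$. \qed

\subsection{Synchronizing the Clocks}\label{app:sync}

We prove Lemma~\ref{lem:sync}. Put
\[
\Lambda=2(2w+1),\qquad C_0=2\Lambda e^{\Lambda(H+1)},\qquad u=2^{-(2w+1)}e^{-\Lambda(H+1)},\qquad M=64C_0/u.
\]
Decreasing $\eps$ only strengthens the lemma, so assume $M\eps\le1/2$. Let $d(t)=\eps e^{M(t-H)}$. For $t\le H$ we have $d(t)\le\eps$ and $d(t+d(t))\le2d(t)$.

\paragraph{Fragile alarms}
Order the alarms by time. An alarm at time $t$ is \emph{crowded} if another alarm in its window has time within $d(t)$ of $t$. An alarm is \emph{fragile} if some chain starting with it, possibly consisting of it alone, ends in a crowded alarm. Let $Z(t)$ count the fragile alarms up to time $t$.

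If an alarm at time $t\le H+1$ is fragile, take a shortest chain from it whose last member has a partner within distance $w$ and time $d(t)$. By minimality, the partner is not on the chain. Counting chains and partners, the alarm is fragile with probability at most
\[
\sum_{m\ge0}\frac{(\Lambda t)^m}{m!}\cdot2\Lambda d(t)\le C_0d(t).
\]
Integrating over time gives $\E Z(t)\le2nC_0d(t)/M=nu\,d(t)/32$.

Let $F_x(t)$ and $F_o(t)$ count the effective $x$-alarms and $o$-alarms of the flip process up to time $t$. By symmetry they have the same mean, $n\Phi(t)$. Here $\Phi'(t)$ is the probability that a given node holds an unhappy $x$ in $\xi_t$. On $[0,H+1]$ this is at least $u$, since the window may start in a prescribed unhappy pattern and receive no alarm.

\paragraph{A law of large numbers}
The contribution of one node to $Z(t)$, $F_x(t)$ or $F_o(t)$ is at most its number of alarms up to time $t$. By the chain bound, it is determined by the data within distance $r$, outside an event whose probability tends to $0$ as $r\to\infty$, uniformly in $n$. Chebyshev's inequality, applied to the truncated contributions, shows that each count is within $o(n)$ of its mean in probability. The same argument shows that pattern frequencies in $\xi_H$ converge to their probabilities on $\mathbb Z$.

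The three counts are monotone, and their means divided by $n$ are Lipschitz uniformly in $n$. So the convergence is uniform on $[0,H+1]$. Thus, with probability tending to $1$,
\begin{align}
Z(t+d(t))&\le\tfrac18nu\,d(t)&&(t\le H),\label{eq:Z}\\
|F_p(s)-F_q(s')|&\ge nu\,|s-s'|-\tfrac18nu\,d(0)&&(s,s'\le H+1;\ p,q\in\{x,o\}),\label{eq:F}
\end{align}
and there are at most $3\eps n$ alarms in $(H,H+\eps]$. Assume all of this.

\paragraph{The induction}
We maintain two statements, both true for $k=0$:
\begin{enumerate}
\item[(I)] $|a_k-b_k|\le d(m_k)/2$;
\item[(II)] each non-fragile alarm read by round $k$ is effective in the swap process if and only if it is effective in the flip process.
\end{enumerate}
Suppose they hold for $k$, with $m=m_k<H$, and write $d=d(m)$. All alarms up to time $m$ have been read, and none after $m+d/2$.

Consider an unread, non-fragile alarm at a time $t\le m+d$. Then $t>m$, so no other alarm in its window has time in $[m,m+d]$. Hence the alarms in its window that precede it are exactly those already read, and they too are non-fragile. A label is determined by its initial value and the number of effective alarms at its node. So, by (II), the flip process just before time $t$ agrees with $\sigma_k$ on this window.

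By~\eqref{eq:F}, the flip process has at least $\frac38nud$ effective $x$-alarms in $(a_k,a_k+d/2]$. By~\eqref{eq:Z}, one of them is not fragile, so it sits at an unhappy $x$ of $\sigma_k$. The same holds for $o$. Hence round $k+1$ takes place, with $a_{k+1},b_{k+1}\le m+d\le m+\eps$. By the previous paragraph, (II) persists.

The swap process has now read exactly $k+1$ effective alarms of each type. Therefore
\[
|F_x(a_{k+1})-F_o(b_{k+1})|\le Z(m+d).
\]
With~\eqref{eq:Z} and~\eqref{eq:F}, this gives $|a_{k+1}-b_{k+1}|\le d/4$, so (I) persists.

Since $K$ is finite, the induction reaches a round $k^*$ with $m_{k^*}\ge H$, and both clocks then read at most $H+\eps$. By (II), $\sigma_{k^*}$ and $\xi_H$ can differ only at nodes with a fragile alarm by time $H$ or an alarm in $(H,H+\eps]$. There are at most $4\eps n$ such nodes. \qed

\end{document}
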